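\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\bM}{\overline{\mathcal M}}
\newcommand{\bE}{\overline{\mathbb E}}
\newcommand{\dd}{\mathrm d}
\newcommand{\dc}{\dd^c}
\newcommand{\ii}{\mathrm i}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\Af}{A_{\mathrm{flat}}}
\newcommand{\tn}[1]{\lVert#1\rVert_{\mathrm{Teich}}}
\DeclareMathOperator{\Hit}{Hit}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
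\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[A short proof of the weighted Goldman volume formula]{A short proof of the weighted Goldman volume formula for the $\mathrm{SL}(3,\R)$-Hitchin component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao showed that the Goldman volume of the $\mathrm{SL}(3,\R)$-Hitchin moduli space, with weight $e^{-s\mu}$ for the shifted Blaschke area $\mu$, is a polynomial in $s^{-1}$ given by intersection numbers on $\bM_g$. We give a short proof of the full statement by symplectic reduction at one level of $\mu$ at a time. A curvature computation bounds the reduced form from above by the Teichm\"uller metric, and the flat area bounds its potential. These two bounds suffice to identify the reduced volume with an intersection number.
\end{abstract}

\maketitle
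\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

We give a short proof of Cao's formula \cite[Theorem~1.1]{Cao} for the exponentially weighted Goldman volume of the moduli space of convex real projective structures.

Let $S$ be a closed oriented surface of genus $g\ge2$, with Teichm\"uller space $\cT_g$ and mapping class group $\Mod_g$. The component $\Hit_3(S)$ of the $\mathrm{SL}(3,\R)$-character variety that contains the Fuchsian representations is a cell \cite{Hitchin92}, and it carries Goldman's symplectic form $\omega_G$ \cite{Goldman}. Each of its representations preserves a hyperbolic affine sphere, which induces on $S$ a Riemannian metric, called the Blaschke metric, and a holomorphic cubic differential. In this way Loftin \cite{Loftin} and Labourie \cite{Labourie07} identified $\Hit_3(S)$ with the bundle of cubic differentials over $\cT_g$.

The relation between $\omega_G$ and this bundle was determined recently. El Emam and Sagman \cite{ES} and Collier, Toulisse, and Wentworth \cite{CTW} showed that $\omega_G$ is pseudo-K\"ahler for the complex structure of the bundle. Tamburelli \cite{Tamburelli}, building on his work with Rungi, showed that the Blaschke area generates the rotation of the cubic differential. We recover both facts from the computation that gives our main inequality.

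\subsection{The volume formula}\label{sec:formula}

Put $d=3g-3$, $r=5g-5$, and $N=d+r$. The quotient $\cH_g=\Hit_3(S)/\Mod_g$ is the total space of the rank-$r$ bundle $\mathbb E_3\to\cM_g$ with fibers $H^0(X,K_X^3)$. We normalize $\omega_G$ by the trace form of the standard representation of $\mathfrak{sl}(3,\R)$. With $A_B$ the area of the Blaschke metric, let
$$
 A_0=4\pi(g-1),\qquad \mu=A_B-A_0,\qquad
 Z_g(s)=\int_{\cH_g}e^{-s\mu}\,\dd V_G,
$$
where $\dd V_G$ is the positive measure defined by $\omega_G^N/N!$. All integrals over moduli spaces are stack integrals, so they may be computed on a finite cover and divided by its degree.

If $\overline\pi$ is the universal curve over $\bM_g$, then $\bE_3=\overline\pi_*\omega_{\overline\pi}^{\otimes3}$ is a vector bundle extending $\mathbb E_3$, with fiber $H^0(X,\omega_X^{\otimes3})$ at a stable curve $X$ \cite[Theorem~1.2 and its corollary]{DM}. Let $\kappa_1=\overline\pi_*c_1(\omega_{\overline\pi})^2$. We define the signed Segre classes $h_k$, of real degree $2k$, and the numbers $A_{g,k}$ by
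\begin{equation}\label{eq:coefficients}
 c(\bE_3)^{-1}=\sum_{k\ge0}(-1)^kh_k,\qquad
 A_{g,k}=\frac{(2\pi)^{r+k}(4\pi^2)^{d-k}}{(d-k)!}\int_{\bM_g}\kappa_1^{d-k}h_k
 \quad(0\le k\le d).
\end{equation}

\begin{thm}[Cao]\label{thm:main}
Let $g\ge2$. For all $s>0$, the integral $Z_g(s)$ is finite and positive, and
\begin{equation}\label{eq:main}
 Z_g(s)=\sum_{k=0}^dA_{g,k}\,s^{-(r+k)}.
\end{equation}
Derivatives in $s$ of every order may be taken under the integral sign, and the resulting integrals converge locally uniformly on $(0,\infty)$.
\end{thm}

Cao also gives a recursion for the numbers $A_{g,k}$. It is a separate statement about intersection theory on moduli spaces of curves, and we do not revisit it. For the volume bounds of Sun and of Li, Liu, Su, and Sun, we refer to the account in \cite[\S1.1]{Cao}.

\subsection*{Relation to the original proof}

The proof in \cite{Cao} integrates $e^{\omega_G-s\mu}$ over the fibers of $\mathbb E_3$ and writes the result as a characteristic form plus the differential of a transgression form. Convergence requires polynomial Schauder estimates along the fibers and estimates of the volume density in plumbing families. The boundary term is then controlled by Chern--Levine--Nirenberg inequalities on products of dyadic annuli.

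We keep three ideas from that proof: the radial potential and its Legendre transform \cite[\S5.7]{Cao}, the log-log bound for this transform \cite[\S7.1]{Cao}, and the use of a one-sided bound for the reduced form \cite[\S7.4]{Cao}. The argument becomes shorter for the following reasons.
\begin{enumerate}
\item Since $\dd V_G$ is positive, Tonelli's theorem allows us to fix the value $\tau$ of $\mu$. No estimate has to be uniform in $\tau$. This removes the transgression, the analysis near the zero section, and all estimates for derivatives of the Blaschke metric.
\item We compute $\omega_G$ from an arbitrary Beltrami representative of a tangent vector. The formula bounds $\omega_G$ by the Teichm\"uller metric, so the Schwarz lemma gives the one-sided bound near the boundary. The potential is bounded by means of the flat area alone.
\item One global lemma gives both the finiteness of the volume and the vanishing of the boundary term.
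\end{enumerate}
Apart from standard facts on stable curves, we quote four results: the Labourie--Loftin parametrization, Goldman's construction of $\omega_G$, Royden's Schwarz lemma for $\cT_g$, and Wolpert's theorem on the Weil--Petersson potential. The last two concern only the moduli of curves. No result of \cite{Cao,CTW,ES,Tamburelli} is assumed.

\subsection*{Reduction and Monge--Amp\`ere mass}

The expression of a pushed-forward symplectic measure through reduced volumes is due to Duistermaat and Heckman \cite{DH}; for the Legendre transform as a reduced K\"ahler potential, see \cite{BG}. Here the reduced space is not compact, and we must show that no mass is lost at infinity. Lemma~\ref{lem:stokes}, which does this, is an instance of the known principle that quasi-plurisubharmonic functions with mild singularities have full Monge--Amp\`ere mass \cite{GZ}. We prove it directly, using the truncation customary in that theory and a metric of Poincar\'e type as in \cite{CG}. The analogous question for the flat area on strata of differentials is treated by Costantini, M\"oller, and Zachhuber \cite{CMZ}.

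\subsection*{Distribution of the area}

The following statement is deduced from Theorem~\ref{thm:main} in \cite[Corollaries~1.2 and~1.3]{Cao}. We prove it first, and obtain \eqref{eq:main} as its Laplace transform.

\begin{thm}[Cao]\label{thm:density}
The image of $\dd V_G$ under $\mu$ is the measure $p_g(\tau)\,\dd\tau$ on $[0,\infty)$, where
$$
 p_g(\tau)=\sum_{k=0}^dA_{g,k}\frac{\tau^{r+k-1}}{(r+k-1)!}.
$$
In particular, $\Vol_G\{\mu\le\Lambda\}=\sum_{k=0}^dA_{g,k}\Lambda^{r+k}/(r+k)!$ for all $\Lambda\ge0$.
\end{thm}

\subsection*{Organization of the paper}

Section~\ref{sec:goldman} computes the Goldman form, and Section~\ref{sec:reduction} constructs the reduced forms. Their behavior near the boundary of $\bM_g$ is estimated in Section~\ref{sec:stable}. Section~\ref{sec:boundary} contains the Stokes argument and the proofs of both theorems.

\section{The Goldman form in holomorphic families}\label{sec:goldman}

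The properties of $\omega_G$ that we need follow from the curvature of one connection on a family of curves.

\subsection{Conventions and affine spheres}\label{sec:data}

We write $I$ for the complex structure and $\dc=\ii(\bar\partial-\partial)$, so that $\dc\varphi=-\dd\varphi\circ I$. For a real $(1,1)$-form $\omega$ and a $(1,0)$-vector $\xi$, put $\omega[\xi]=-\ii\,\omega(\xi,\bar\xi)$. Inequalities between $(1,1)$-forms refer to these Hermitian forms. The Teichm\"uller norm $\tn\xi$ of a $(1,0)$-vector on $\cT_g$ is the infimum of $\|\nu\|_\infty$ over the bounded Beltrami differentials $\nu$ representing it. The Weil--Petersson form is normalized by
$$
 \omega_{\WP}[\xi]=\int_X|\nu|^2\,\dd A_{\mathrm{hyp}},\qquad\nu\text{ the harmonic representative of }\xi.
$$

Let $q=f\,\dd z^3$ be a holomorphic cubic differential on $X\in\cT_g$. We write a conformal metric as $h=2e^\psi|\dd z|^2$ and put $\dd\lambda=\ii\,\dd z\wedge\dd\bar z$, so that $\dd A_h=e^\psi\dd\lambda$. In the frame $(\dd z,1,\partial_z)$ of $K_X\oplus\OO\oplus K_X^{-1}$, set
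$$
 T=\diag(-1,0,1),\qquad
 M=\begin{pmatrix}0&0&f\\1&0&0\\0&1&0\end{pmatrix},\qquad
 M^*=\begin{pmatrix}0&e^\psi&0\\0&0&e^\psi\\\bar fe^{-2\psi}&0&0\end{pmatrix}.
$$
The star denotes the adjoint for the Hermitian metric $e^{\psi T}$.

\begin{prop}[{\cite{Wang,Loftin,Labourie07}; see also \cite[Theorem~1.2.1]{Labourie17}}]\label{prop:LL}
For each pair $(X,q)$, exactly one conformal metric $h$ satisfies Wang's equation
\begin{equation}\label{eq:wang}
 \psi_{z\bar z}=e^\psi-|f|^2e^{-2\psi}.
\end{equation}
The connection $D=\dd+(\psi_zT+M)\,\dd z+M^*\dd\bar z$ is flat. Its holonomy is a point of $\Hit_3(S)$ with Blaschke metric $h$, and this defines a $\Mod_g$-equivariant diffeomorphism from the bundle of cubic differentials over $\cT_g$ onto $\Hit_3(S)$.
\end{prop}

Here $D$ expresses the structure equations $\iota_{zz}=\psi_z\iota_z+fe^{-\psi}\iota_{\bar z}$ and $\iota_{z\bar z}=e^\psi\iota$ of the affine sphere $\iota$ in the frame $(e^{-\psi}\iota_{\bar z},\iota,\iota_z)$. Our $q$ differs from that of \cite{Cao} by a constant factor, which affects neither $\mu$ nor $\omega_G$. The linearization of \eqref{eq:wang} is invertible, so $h$ depends smoothly on $(X,q)$. By uniqueness, $h$ is unchanged when $q$ is multiplied by a complex number of modulus one.

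Tangent vectors to $\Hit_3(S)$ are represented by first variations $\dot D$ of the flat connection. By \cite{Goldman}, the form
$$
 \omega_G(\dot D_1,\dot D_2)=\int_S\tr(\dot D_1\wedge\dot D_2)
$$
is well defined, closed, nondegenerate, and $\Mod_g$-invariant. We regard it as a form on the bundle of cubic differentials. The projection of this bundle is $p$, and its radial vector field is $R$.

The flat area $\Af(q)=\int_X|f|^{2/3}\dd\lambda$ satisfies $\Af(cq)=|c|^{2/3}\Af(q)$. We recall its comparison with the Blaschke area \cite{OT}.

\begin{lem}\label{lem:area}
We have $\mu=\int_X|f|^2e^{-2\psi}\dd\lambda$ and $0\le\mu\le\Af\le A_0+\mu$.
\end{lem}

\begin{proof}
Put $Q=|f|^2e^{-3\psi}$. By \eqref{eq:wang}, the curvature of $h$ is $Q-1$, so the Gauss--Bonnet theorem gives $\mu=\int_XQ\,\dd A_h$. At a positive maximum of $Q$, we have $0\ge(\log Q)_{z\bar z}=3e^\psi(Q-1)$. Hence $0\le Q\le Q^{1/3}\le1$ on $X$, and we integrate these inequalities against $\dd A_h$.
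\end{proof}

\subsection{The curvature computation}

Let $\xi$ be a $(1,0)$-vector at $(X,q)$, and choose a holomorphic disk with coordinate $t$ such that $\xi=\partial_t$ at $t=0$. Over the disk we have a holomorphic family of curves $\mathcal X$, with local coordinates $(t,z)$, and a holomorphic relative cubic differential $f(t,z)\,\dd z^3$. Let $v=\partial_t+a\,\partial_z$ be any smooth $(1,0)$-vector field on $\mathcal X$ that lifts $\partial_t$, and set
\begin{equation}\label{eq:variations}
 \nu=a_{\bar z},\qquad b=v(\psi_{\bar z}),\qquad
 x=a_z+v\psi,\qquad y=vf+(a_z-2v\psi)f.
\end{equation}
On $X$, the Beltrami differential $\nu$ represents $p_*\xi$. Adding a vertical field to $v$ adds its $\bar\partial$-derivative to $\nu$, so every smooth representative arises from some lift. The next formula should be compared with the Hermitian form of \cite{CTW}; for a fixed curve, the Hamiltonian identity goes back to Hitchin \cite{Hitchin87}.

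\begin{prop}\label{prop:formula}
The form $\omega_G$ has type $(1,1)$ and satisfies $\omega_G(IR,\cdot)=\dd\mu$. For every lift $v$,
\begin{equation}\label{eq:formula}
 \omega_G[\xi]=\int_X|\nu|^2\bigl(2e^\psi+|f|^2e^{-2\psi}\bigr)\dd\lambda
 -\int_X\bigl(2|x|^2e^\psi+|y|^2e^{-2\psi}+2|b|^2\bigr)\dd\lambda.
\end{equation}
\end{prop}

\begin{proof}
Let $K$ be the relative canonical bundle of $\mathcal X$, and let $\nabla=\dd+T\,\partial\psi$ be the Chern connection of $K\oplus\OO\oplus K^{-1}$ on the total space $\mathcal X$. The lift $v$ embeds $K$ in the $(1,0)$-forms on $\mathcal X$ by $\dd z\mapsto\dd z-a\,\dd t$. Therefore
$$
 \Psi=M(\dd z-a\,\dd t)+M^*(\dd\bar z-\bar a\,\dd\bar t)
$$
is globally defined, and $\nabla+\Psi$ restricts to $D$ on every fiber. Let $\Theta$ be its curvature. If nearby fibers are identified by the flow of a real lift $w$, and their bundles by parallel transport along $w$, then the derivative of $D$ is $\Theta(w,\cdot)|_X$. By complex linearity, $\xi$ and $\bar\xi$ are represented by $\dot D_\xi=\Theta(v,\cdot)|_X$ and $\dot D_{\bar\xi}=\Theta(\bar v,\cdot)|_X$.

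The connection matrix takes the values $(v\psi)T$, $\psi_zT+M$, and $M^*$ on $v$, $\partial_z$, and $\partial_{\bar z}$. Since $[v,\partial_z]=-a_z\partial_z$ and $[v,\partial_{\bar z}]=-\nu\partial_z$,
\begin{align*}
 \Theta(v,\partial_z)&=\bigl(v(\psi_z)-(v\psi)_z+a_z\psi_z\bigr)T+vM+a_zM+(v\psi)[T,M],\\
 \Theta(v,\partial_{\bar z})&=\bigl(\nu\psi_z-(v\psi)_{\bar z}\bigr)T+\nu M+vM^*+(v\psi)[T,M^*].
\end{align*}
The coefficient of $T$ is $0$ in the first line and $-b$ in the second. The last two terms of the second line cancel, because $v\bar f=0$. Thus
\begin{equation}\label{eq:representative}
 \dot D_\xi=P\,\dd z+(\nu M-bT)\,\dd\bar z,\qquad
 P=\begin{pmatrix}0&0&y\\x&0&0\\0&x&0\end{pmatrix}.
\end{equation}
The diagonal part $\nabla^2+\Psi\wedge\Psi$ of $\Theta$ is skew-Hermitian, and its off-diagonal part $\nabla\Psi$ is Hermitian. Consequently,
$$
 \dot D_{\bar\xi}=P^*\dd\bar z+(\bar\nu M^*+\bar bT)\,\dd z.
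$$

Since $\tr(PM)=\tr(PT)=0$, any two forms of the shape \eqref{eq:representative} pair to zero. Hence $\omega_G$ has type $(1,1)$. Moreover,
$$
 -\ii\tr(\dot D_\xi\wedge\dot D_{\bar\xi})
 =\bigl(|\nu|^2\tr(MM^*)-\tr(PP^*)-2|b|^2\bigr)\dd\lambda,
$$
which proves \eqref{eq:formula}.

Rotation of $q$ leaves $\psi$ unchanged. Thus $IR$ is represented by $\ii(M_0\,\dd z-M_0^*\,\dd\bar z)$, where $M_0$ is obtained from $M$ by keeping only the entry $f$. Pairing this form with \eqref{eq:representative} and using Lemma~\ref{lem:area}, we obtain
$$
 \omega_G(IR,\xi)=\int_Xy\bar fe^{-2\psi}\dd\lambda
 =\int_X(v+a_z)\bigl(|f|^2e^{-2\psi}\bigr)\dd\lambda=\dd\mu(\xi).
$$
The last step is differentiation of a fiber integral by the Lie derivative along $v$. The one-forms $\omega_G(IR,\cdot)$ and $\dd\mu$ are real, so they are equal.
\end{proof}

We now apply \eqref{eq:formula} to three choices of the lift.

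\begin{cor}\label{cor:signs}
The following assertions hold.
\begin{enumerate}
\item For every $(1,0)$-vector $\xi$, we have $\omega_G[\xi]\le3(A_0+\mu)\tn{p_*\xi}^2$.
\item The form $\omega_G$ is negative definite on the fibers of $p$, and $R\mu>0$ wherever $q\ne0$.
\item The restriction of $\omega_G$ to the zero section is $\omega_0=2\omega_{\WP}$. The form $(-1)^r\omega_G^N$ is everywhere positive for the complex orientation.
\end{enumerate}
\end{cor}

\begin{proof}
For every smooth representative $\nu$ of $p_*\xi$, the number $\omega_G[\xi]$ is at most the first integral in \eqref{eq:formula}. Representatives are characterized by their pairings with finitely many holomorphic quadratic differentials, so the smooth ones are $L^2$-dense among the bounded ones. The inequality therefore holds for all bounded representatives. The integral is at most $(2A_B+\mu)\|\nu\|_\infty^2$, which proves (1).

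For a vertical vector, we take the constant family of curves and $a=0$. Then $\nu=0$ and $y+2xf=f_t$, so \eqref{eq:formula} is negative unless $f_t=0$. Hence $R\mu=-\omega_G(R,IR)>0$ when $q\neq0$. This proves (2).

Along the zero section, $f=y=0$ and $\psi_{z\bar z}=e^\psi$. We take the lift orthogonal to the fibers for $\ii\partial\bar\partial\psi$, as in \cite{Schumacher}; it is characterized by $b=0$. Differentiation of \eqref{eq:variations} gives $b_z=e^\psi x$ and $x_{\bar z}=\nu_z+\nu\psi_z+b$. Thus $x=0$ and $(e^\psi\nu)_z=0$. The latter equation says that $\nu$ is harmonic, and \eqref{eq:formula} becomes $\omega_0=2\omega_{\WP}$. Together with (2), this shows that $\omega_G$ has signature $(d,r)$ along the zero section. Since $\omega_G$ is nondegenerate and the bundle is connected, its signature is $(d,r)$ everywhere.
\end{proof}

\section{Reduction at a level of the area}\label{sec:reduction}

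We express the distribution of $\mu$ through a family of closed forms on the projectivized bundle, and we bound these forms and their potentials.

From now on we work over a finite \'etale cover $B\to\cM_g$, of degree $m$, with the following property: $B$ is the complement of a simple normal crossing divisor $\Delta$ in a smooth projective variety $\overline B$, and the cover extends to a morphism of stacks $\overline B\to\bM_g$. Such a cover is obtained from \cite{Looijenga} by blowing up in the boundary. Let $E\to B$ and $\overline E\to\overline B$ be the pullbacks of $\mathbb E_3$ and $\bE_3$. Their bundles of lines are
$$
 U=\PP(E)\subset Y=\PP(\overline E),\qquad
 \varpi\colon Y\to\overline B,\qquad n=\dim_\C Y=N-1.
$$

\subsection{The radial potential and its Legendre transform}

Following \cite{Cao}, we define
$$
 F(q)=\int_0^1\mu(cq)\,\frac{\dd c}{c}.
$$
The integrand is smooth on $[0,1]\times E$ because $\mu$ vanishes on the zero section. Thus $F$ is smooth, nonnegative, and invariant under rotation, and $RF=\mu$. By Proposition~\ref{prop:formula}, we have $\omega_G(R,\cdot)=\dd\mu\circ I=-\dc\mu$, and hence $\mathcal L_R\omega_G=-\dd\dc\mu$. Integration along the holomorphic dilations $q\mapsto cq$ gives
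\begin{equation}\label{eq:potential}
 \omega_G=p^*\omega_0-\dd\dc F.
\end{equation}

For $q\ne0$, the function $\ell\mapsto\mu(e^\ell q)$ is an increasing diffeomorphism from $\R$ onto $(0,\infty)$, by Lemma~\ref{lem:area} and Corollary~\ref{cor:signs}(2). For $\tau>0$, the minimum
$$
 G_\tau(q)=\min_{\ell\in\R}\bigl(F(e^\ell q)-\tau\ell\bigr)
$$
is therefore attained exactly where $\mu(e^\ell q)=\tau$, and it is smooth in $(\tau,q)$. It satisfies $G_\tau(cq)=G_\tau(q)+\tau\log|c|$ for $c\in\C^*$. If $\sigma$ is a local holomorphic frame of the tautological bundle $\OO(-1)$, viewed as a map to $E$, it follows that
\begin{equation}\label{eq:reduced}
 \omega_\tau=\varpi^*\omega_0-\dd\dc(G_\tau\circ\sigma)
\end{equation}
is independent of $\sigma$. This defines a closed $(1,1)$-form on $U$ for each $\tau>0$.

\subsection{Volume and bounds of the reduced form}

\begin{prop}\label{prop:reduction}
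The form $(-1)^{r-1}\omega_\tau^n$ is positive, and every nonnegative Borel function $\phi$ satisfies
\begin{equation}\label{eq:DH}
 \int_E\phi(\mu)\,\dd V_G
 =2\pi\int_0^\infty\phi(\tau)\left(\int_U(-1)^{r-1}\frac{\omega_\tau^n}{n!}\right)\dd\tau,
\end{equation}
as an equality in $[0,\infty]$. For every $\tau>0$, every $(1,0)$-vector $\xi$ on $U$, and every $q\ne0$,
\begin{gather}
 \omega_\tau[\xi]\le3(A_0+\tau)\tn{\varpi_*\xi}^2,\label{eq:upper}\\
 -\tfrac32\tau\log(A_0+\tau)\le G_\tau(q)-\tfrac32\tau\log\Af(q)\le\tfrac32.\label{eq:G-bound}
\end{gather}
\end{prop}

\begin{proof}
We parametrize $E$ locally, away from the zero section, by $e^{\ell+\ii\vartheta}\sigma(u)$ with $u\in U$. Then $F=F(u,\ell)$, and we may replace the coordinate $\ell$ by $\tau=\mu=\partial_\ell F$. The function $G(u,\tau)=G_\tau(\sigma(u))$ equals $F-\tau\ell$. Its differential $\dd_UG$ at fixed $\tau$ is therefore the differential $\dd_UF$ at fixed $\ell$. Hence $\dc F=\dc_UG+\tau\,\dd\vartheta$, and \eqref{eq:potential} becomes
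\begin{equation}\label{eq:normal-form}
 \omega_G=\omega_\tau-\dd\tau\wedge\bigl(\dd\vartheta+\partial_\tau\dc_UG\bigr).
\end{equation}
Taking the top power gives
$$
 (-1)^r\frac{\omega_G^N}{N!}=\dd\tau\wedge\dd\vartheta\wedge(-1)^{r-1}\frac{\omega_\tau^n}{n!}.
$$
The left side is positive by Corollary~\ref{cor:signs}(3), and $\tau$ increases with $\ell$. This proves the positivity assertion. Since the zero section has measure zero, \eqref{eq:DH} follows from Tonelli's theorem.

Fix $\tau$ and $u_0\in U$, and let $\ell(u)$ solve $\mu(e^{\ell(u)}\sigma(u))=\tau$. Choose a local holomorphic function $w$ whose real part agrees with $\ell$ to first order at $u_0$, and replace $\sigma$ by $e^w\sigma$. Then $\mu\circ\sigma=\tau$ and $\dd(\mu\circ\sigma)=0$ at $u_0$. By \eqref{eq:normal-form}, we have $\sigma^*\omega_G=\omega_\tau$ at $u_0$, so \eqref{eq:upper} follows from Corollary~\ref{cor:signs}(1).

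The middle term of \eqref{eq:G-bound} is invariant under scaling, so we may assume that $\Af(q)=1$. By Lemma~\ref{lem:area}, $\mu(cq)\le c^{2/3}$ for $c>0$, and hence $G_\tau(q)\le F(q)\le\frac32$. At the minimizing value of $\ell$, the same lemma gives $e^{2\ell/3}\le A_0+\tau$. Since $F\ge0$, we obtain $G_\tau(q)\ge-\tau\ell\ge-\frac32\tau\log(A_0+\tau)$.
\end{proof}

\section{Estimates near stable curves}\label{sec:stable}

We convert \eqref{eq:upper} and \eqref{eq:G-bound} into bounds relative to the divisor $Y\setminus U$.

\subsection{A metric of Poincar\'e type}

Let $s_j$ be the canonical section of $\OO(\Delta_j)$ for each component $\Delta_j$ of $\Delta$. We choose smooth Hermitian metrics on these bundles such that $L_j=-\log|s_j|^2\ge3$, and we pull the functions $L_j$ back to $U$. With a K\"ahler form $\theta$ on the projective manifold $Y$, define
$$
 \rho=\sum_j\log L_j,\qquad
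 \eta=\theta+\sum_j\dd\log L_j\wedge\dc\log L_j.
$$
The function $\rho\colon U\to[1,\infty)$ is proper. We have $\eta+\dd\dc\rho=\theta+\sum_jL_j^{-1}\dd\dc L_j$, and each $\dd\dc L_j$ extends smoothly to $Y$. Together with the Cauchy--Schwarz inequality, this gives a constant $C_0>0$ such that
\begin{equation}\label{eq:rho}
 -C_0\theta\le\eta+\dd\dc\rho\le C_0\theta,\qquad
 0\le\dd\rho\wedge\dc\rho\le C_0\eta.
\end{equation}

By Royden's theorem \cite{Royden}, a holomorphic map from the unit disk to $\cT_g$ does not increase lengths of tangent vectors, measured by $|\dd w|/(1-|w|^2)$ and by the Teichm\"uller norm. This bounds the right side of \eqref{eq:upper}.

\begin{lem}\label{lem:schwarz}
There is a constant $C$ such that $\tn{\varpi_*\xi}^2\le C\eta[\xi]$ for all $(1,0)$-vectors $\xi$ on $U$.
\end{lem}

\begin{proof}
Consider a unit polydisk in $Y$ with coordinates $w_1,\dots,w_n$, in which $Y\setminus U$ is $\{w_1\cdots w_k=0\}$. We number the components so that $w_j=0$ lies over $\Delta_j$ for $j\le k$. We apply Royden's theorem to the coordinate disks and to the universal covers of the punctured coordinate disks. Where all $|w_j|\le\frac12$, it gives
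$$
 \tn{\varpi_*\partial_{w_j}}\le\frac1{|w_j|\log|w_j|^{-2}}\quad(j\le k),\qquad
 \tn{\varpi_*\partial_{w_j}}\le\frac43\quad(j>k).
$$
For $j\le k$, the function $L_j+\log|w_j|^2$ is smooth. On the smaller polydisk, $L_j$ is thus comparable to $\log|w_j|^{-2}$, and $\dd w_j/(w_jL_j)$ differs from $-\partial\log L_j$ by a form of bounded $\theta$-norm. The triangle inequality proves the estimate there. Finitely many such smaller polydisks cover $Y$.
\end{proof}

\subsection{Growth of the potential}

Fix a smooth Hermitian norm on $\overline E$. The flat area of a unit vector grows at most like the total length of the necks.

\begin{lem}\label{lem:flat}
There is a constant $C$ such that $C^{-1}\le\Af(q)\le Ce^\rho$ for all $q\in E$ with $\|q\|=1$.
\end{lem}

\begin{proof}
Any sequence of unit vectors in $E$ has a subsequence converging in $\overline E$ to a nonzero section of $\omega_X^{\otimes3}$ on a stable curve $X$. This section has no zeros on some closed disk in the smooth part of $X$. The convergence is uniform on the disk in local coordinates of the family, so the flat areas along the subsequence are bounded away from zero. This proves the lower bound.

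By compactness, it suffices to prove the upper bound near a given point of $\overline B$, where unit vectors have bounded coefficients in a holomorphic frame of $\overline E$. Near each node of the central fiber, the family has the form $\{zw=\epsilon,\ |z|<1,\ |w|<1\}$ for a holomorphic function $\epsilon$ on the base, and $\dd z/z$ generates the relative dualizing sheaf. After shrinking and rescaling this chart, we have $|q|\le C|\dd z/z|^3$ in it. The annulus $|\epsilon|<|z|<1$ thus contributes at most $C\log|\epsilon|^{-1}$ to $\Af(q)$. Since $\epsilon$ has no zeros on $B$, it is a unit times a monomial in local equations of the $\Delta_j$. Hence $\log|\epsilon|^{-1}\le C\sum_jL_j\le C'e^\rho$. Outside these charts the family is a submersion on a compact set, and the contribution to $\Af(q)$ is bounded.
\end{proof}

For the term $\omega_0$ in \eqref{eq:reduced}, we use the following theorem of Wolpert \cite{Wolpert}. In this form it is \cite[Corollaries~1.11 and~1.12]{Finski}, where the Weil--Petersson K\"ahler form is our $\frac12\omega_{\WP}$.

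\begin{prop}[Wolpert]\label{prop:wolpert}
There is a holomorphic line bundle on $\bM_g$ with first Chern class $\kappa_1$ that carries a continuous Hermitian metric, smooth over $\cM_g$, whose Chern form on $\cM_g$ is $\omega_{\WP}/(2\pi^2)$.
\end{prop}

Comparing this metric with a smooth metric over $\overline B$, we obtain
\begin{equation}\label{eq:wp}
 \omega_0=\overline\omega_0+\dd\dc\varphi_0,\qquad[\overline\omega_0]=4\pi^2\kappa_1,
\end{equation}
where $\overline\omega_0$ is a smooth closed $(1,1)$-form on $\overline B$ and $\varphi_0$ is smooth and bounded on $B$. We now combine the estimates, writing $\zeta=c_1(\OO_Y(1))$.

\begin{prop}\label{prop:bounds}
For each $\tau>0$, there are a smooth closed real $(1,1)$-form $\alpha$ on $Y$ in the class $2\pi\tau\zeta-4\pi^2\varpi^*\kappa_1$, a smooth real function $\varphi$ on $U$, and a constant $c>0$ such that $-\omega_\tau=\alpha+\dd\dc\varphi$ and
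\begin{equation}\label{eq:hypotheses}
 |\varphi|\le c\rho,\qquad\dd\dc\varphi\ge-c\eta.
\end{equation}
\end{prop}

\begin{proof}
The form $\dd\dc\log\|\sigma\|$ is smooth on $Y$ and represents $2\pi\zeta$. By \eqref{eq:reduced} and \eqref{eq:wp}, we may take
$$
 \alpha=\tau\,\dd\dc\log\|\sigma\|-\varpi^*\overline\omega_0,\qquad
 \varphi([q])=G_\tau(q)-\tau\log\|q\|-\varphi_0(p(q)).
$$
The first bound follows from \eqref{eq:G-bound} and Lemma~\ref{lem:flat}, because $\rho\ge1$. The second follows from \eqref{eq:upper} and Lemma~\ref{lem:schwarz}, because $\alpha$ is bounded above by a multiple of $\theta\le\eta$.
\end{proof}

\section{Vanishing of the boundary term}\label{sec:boundary}

We show that the bounds \eqref{eq:hypotheses} determine the volume of the reduced form, and then evaluate it.

\subsection{The Stokes argument}

\begin{lem}\label{lem:stokes}
Let $\alpha$ be a smooth closed real $(1,1)$-form on $Y$, and let $\varphi$ be a smooth real function on $U$ satisfying \eqref{eq:hypotheses}. Then $(\alpha+\dd\dc\varphi)^n$ is absolutely integrable on $U$, and
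$$
 \int_U(\alpha+\dd\dc\varphi)^n=\int_Y\alpha^n.
$$
\end{lem}

\begin{proof}
We first construct a K\"ahler metric of finite volume on $U$. Put
$$
 \Phi=\varphi-(c+1)\rho,\qquad\theta'=(c+1)C_0\theta,\qquad\gamma=\theta'+\dd\dc\Phi.
$$
By \eqref{eq:rho} and \eqref{eq:hypotheses}, we have $\gamma\ge\eta$ and $\Phi\le-\rho$. Let $\beta$ be a smooth convex function that vanishes on $(-\infty,-1]$ and equals the identity on $[1,\infty)$, so that $0\le\beta'\le1$. For $k\ge1$, the function $\beta(\Phi+k)$ vanishes near $Y\setminus U$ and is therefore smooth on $Y$. The form
$$
 \gamma_k=\theta'+\dd\dc\beta(\Phi+k)
 =(1-\beta')\theta'+\beta'\gamma+\beta''\,\dd\Phi\wedge\dc\Phi
$$
is semipositive and equals $\gamma$ on $\{\Phi>1-k\}$. By Stokes' theorem on $Y$,
$$
 \int_{\{\Phi>1-k\}}\gamma^n\le\int_Y\gamma_k^n=\int_Y(\theta')^n.
$$
These sets exhaust $U$, so $\int_U\gamma^n<\infty$.

Since $\gamma\ge\eta\ge\theta$, the forms $\theta$, $\alpha$, $\dd\dc\rho$, and $\dd\rho\wedge\dc\rho$ have bounded $\gamma$-norm by \eqref{eq:rho}. So does $\dd\dc\varphi=\gamma-\theta'+(c+1)\dd\dc\rho$. This proves absolute integrability. It also shows that the closed $(n-1,n-1)$-form $\Sigma$ in
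$$
 (\alpha+\dd\dc\varphi)^n-\alpha^n=\dd\dc\varphi\wedge\Sigma,\qquad
 \Sigma=\sum_{j=0}^{n-1}\alpha^j\wedge(\alpha+\dd\dc\varphi)^{n-1-j},
$$
has bounded $\gamma$-norm.

Let $\chi\colon\R\to[0,1]$ be smooth, equal to one on $(-\infty,1]$ and zero on $[2,\infty)$. The function $\chi_k=\chi(\rho/k)$ has compact support in $U$, and
$$
 \dd\dc\chi_k=k^{-1}\chi'(\rho/k)\,\dd\dc\rho+k^{-2}\chi''(\rho/k)\,\dd\rho\wedge\dc\rho.
$$
This form has $\gamma$-norm $O(1/k)$ and is supported in $\{k\le\rho\le2k\}$, where $|\varphi|\le2ck$. Integrating by parts twice, we obtain
$$
 \left|\int_U\chi_k\,\dd\dc\varphi\wedge\Sigma\right|
 =\left|\int_U\varphi\,\dd\dc\chi_k\wedge\Sigma\right|
 \le C\int_{\{\rho\ge k\}}\gamma^n,
$$
with $C$ independent of $k$. The right side tends to zero as $k\to\infty$, since $\gamma$ has finite volume. By dominated convergence, $\int_U\dd\dc\varphi\wedge\Sigma=0$.
\end{proof}

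\subsection{The area distribution and the weighted integral}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Fix $\tau>0$. By Proposition~\ref{prop:bounds} and Lemma~\ref{lem:stokes},
$$
 \int_U\omega_\tau^n=\int_Y\bigl(4\pi^2\varpi^*\kappa_1-2\pi\tau\zeta\bigr)^n.
$$
By the definition of Segre classes \cite[\S\S3.1--3.2]{Fulton}, we have $\varpi_*\zeta^{r-1+k}=(-1)^kh_k$, and lower powers of $\zeta$ push forward to zero. Since $n=d+r-1$ and $\overline B\to\bM_g$ has degree $m$, the binomial theorem and \eqref{eq:coefficients} give
$$
 2\pi\int_U(-1)^{r-1}\frac{\omega_\tau^n}{n!}
 =2\pi m\sum_{k=0}^d\frac{(4\pi^2)^{d-k}}{(d-k)!}\,
 \frac{(2\pi\tau)^{r-1+k}}{(r-1+k)!}\int_{\bM_g}\kappa_1^{d-k}h_k
 =m\,p_g(\tau).
$$
The cover $E\to\cH_g$ also has degree $m$. Dividing \eqref{eq:DH} by $m$, we conclude that
\begin{equation}\label{eq:pushforward}
 \int_{\cH_g}\phi(\mu)\,\dd V_G=\int_0^\infty\phi(\tau)\,p_g(\tau)\,\dd\tau
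\end{equation}
for every nonnegative Borel function $\phi$. The indicator function of $[0,\Lambda]$ gives the sublevel volume.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We take $\phi(\tau)=e^{-s\tau}$ in \eqref{eq:pushforward}. Since $\int_0^\infty e^{-s\tau}\tau^{j-1}\dd\tau=(j-1)!\,s^{-j}$, the integral $Z_g(s)$ is finite and satisfies \eqref{eq:main}. It is positive because $\dd V_G$ is a nonzero positive measure.

For $j\ge0$ and $s\ge s_0>0$, we have $|\partial_s^je^{-s\mu}|\le\mu^je^{-s_0\mu}$, and the right side is integrable by \eqref{eq:pushforward}. Thus every derivative in $s$ may be taken under the integral sign, and the resulting integrals converge uniformly for $s\ge s_0$.
\end{proof}

\end{document}
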